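# Locally Decodable Codes for Insertions and Deletions with Near-Optimal Locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local decoder recovers one message bit from a few symbols of a corrupted codeword. If the channel inserts and deletes symbols, the decoder must first find the symbols it wants, and a basic question is how many queries this costs. The best known compiler from Hamming errors to insertions and deletions multiplies the locality by $O(\log^4 n)$, whereas the known lower bound is $\Omega(\log n/\log\log n)$.

We determine this cost up to $\mathrm{poly}(\log\log n)$ factors for the binary alphabet, and up to a constant factor for alphabets of polynomial size. In the binary case we give a constant-rate compiler with overhead $O(\log n\,(\log\log n)^5)$. In the large-alphabet case the overhead is $O(\log n/\log\log n)$, which is less than the cost of binary search, and we prove a matching lower bound for adaptive decoders. This settles, to the same accuracy, the locality of polynomial-length *strong relaxed* and *shared-key* locally decodable codes for insertions and deletions.

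Our proofs adapt the good nodes, meta-nodes and local expanders that Blocki, Gandikota, Grigorescu and Zhou used against computationally bounded Hamming channels. We need no cryptographic assumption.

## 1 Introduction

An error-correcting code maps a message $x\in\{0,1\}^k$ to a codeword of length $N$ over an alphabet $\Sigma$. It is a *locally decodable code* (LDC) if every bit $x_i$ can be recovered from a few queries to any word close to the codeword [KT00, Yek12]. The number of queries is the *locality*.

For Hamming errors, two variants allow constant locality at nearly linear length. In a *relaxed* LDC the decoder may refuse to answer on a corrupted word [BGH+06]. In a *shared-key* LDC the encoder and decoder have common randomness that the channel does not see [Lip94, OPS07, CLZ20]. All of these decoders rely on finding the $p$-th symbol at position $p$.

**Insertions and Deletions.** A channel that inserts and deletes symbols (an *insdel* channel) removes this guarantee. Ostrovsky and Paskin-Cherniavsky [OP15] showed how to compile a Hamming LDC into an insdel LDC. They attach an address to each block of the codeword and answer each query by a noise-tolerant binary search. Block, Blocki, Grigorescu, Kulkarni and Zhu [BBG+20] gave a version that multiplies the locality by $O(\log^4 N)$. This is the best overhead we know of.

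Some overhead is necessary. Blocki, Cheng, Grigorescu, Li, Zheng and Zhu [BCG+21] proved that binary insdel LDCs of polynomial length have locality $\Omega(\log k/\log\log k)$, even with a shared key. Block et al. [BBC+23] extended their method to strong relaxed codes. Thus, in the two models where Hamming errors cost $O(1)$ queries, the cost of insdel errors was known only to lie between about $\log k$ and $\log^4 k$. Appendix A discusses further related work.

We show that the lower end is the truth. Our starting point is the way Blocki, Gandikota, Grigorescu and Zhou [BGGZ18] organize a codeword across many distance scales. They consider only Hamming errors and use this structure to authenticate a symbol. We use it to find one.

## 2 Our Contributions

We begin with the models. Let $\mathsf{ED}(w,c)$ be the least number of insertions and deletions that turn $c$ into $w$. A word is *close* to $c\in\Sigma^N$ if its distance from $c$ is at most $\delta N$, for a constant $\delta>0$. The distance is Hamming distance for Hamming codes and $\mathsf{ED}$ for insdel codes. Decoders are randomized and adaptive, and know the length of the received word. Logarithms are base 2, and length parameters are sufficiently large.

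**Definition 2.1.** Consider a code $C:\{0,1\}^k\to\Sigma^N$ and a decoder that receives an index $i$.

- It is an *LDC* if, on every word close to $C(x)$ and for every $i$, the decoder outputs $x_i$ with probability at least $2/3$.
- It is a *strong relaxed LDC* if three conditions hold. On $C(x)$, the decoder always outputs $x_i$. On every close word and for every $i$, it outputs $x_i$ or $\bot$ with probability at least $2/3$. On every close word, for at least $\rho k$ indices it outputs $x_i$ with probability at least $2/3$, where $\rho>0$ is a constant.
- It is a *shared-key LDC* if the encoder and decoder share a random key and the following holds. For every $x$, every $i$, and every channel that sees the codeword but not the key and outputs a close word, the decoder outputs $x_i$ with probability at least $2/3$ over the key and all coins.

The next notion isolates the task of finding symbols.

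**Definition 2.2.** An *$(\eta,\delta,Q)$-access scheme* consists of a map $\mathsf{Enc}:\Gamma^n\to\Sigma^N$ and a randomized $Q$-query algorithm $\mathsf{Get}$ such that, for every $y\in\Gamma^n$:

1. $\mathsf{Get}^{\mathsf{Enc}(y)}(p)=y_p$ always, for every $p\in[n]$.
2. If $\mathsf{ED}(w,\mathsf{Enc}(y))\le\delta N$, then $\Pr[\mathsf{Get}^w(p)\ne y_p]\le\eta$, where $p$ is uniform in $[n]$.

An access scheme turns insdel errors into a small fraction of Hamming errors. It therefore compiles Hamming codes into insdel codes with overhead $Q$ (Appendix E).

**Theorem 2.3.** *For every $\eta>0$ there is $\delta>0$ for which there are $(\eta,\delta,Q)$-access schemes with $\Gamma=\Sigma=\{0,1\}$, $N=O(n)$ and $Q=O(\log n\,(\log\log n)^5)$.*

**Theorem 2.4.** *For every $\eta>0$ there is $\delta>0$ such that, for every $\Gamma$, there are $(\eta,\delta,Q)$-access schemes with $\Sigma=[n]\times\Gamma$, $N=n$ and $Q=O(\log n/\log\log n)$.*

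Both schemes run in polynomial time. The next result shows that Theorem 2.4 is optimal when $|\Gamma|\le\mathrm{poly}(n)$, and that Theorem 2.3 is optimal up to a factor $O((\log\log n)^6)$.

**Theorem 2.5.** *Fix $\delta,\epsilon\in(0,1/2)$. For every $N$ there is a channel that deletes a random set of at most $\delta N$ positions, chosen independently of its input, with the following property. Let $C:\{0,1\}^k\to\Sigma^N$ have a $Q$-query decoder, possibly with a shared key. Suppose that on this channel it outputs $x_i$ with probability at least $1/2+\epsilon$ for uniform $x$ and $i$. Then*

$$Q=\Omega\!\left(\frac{\log(k/\log|\Sigma|)}{\log\log N}\right).$$

For binary codes this is the bound of [BCG+21]. The new feature is that it survives for adaptive decoders over large alphabets.

**Corollary 2.6.** *Fix $\epsilon\in(0,1)$. For some constant $\delta>0$ the following insdel codes exist.*

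1. *Shared-key LDCs of constant rate, and strong relaxed LDCs of length $O(k^{1+\epsilon})$. Their locality is $O(\log k\,(\log\log k)^5)$ over the binary alphabet and $O(\log k/\log\log k)$ over an alphabet of size $\mathrm{poly}(k)$.*
2. *LDCs of polynomial length with $O(k^{\epsilon})$-bit symbols and locality $O(\log k/\log\log k)$.*
3. *Binary LDCs of polynomial length and locality $O(\log^{2+\epsilon}k)$.*

*Conversely, for all constants $\delta,\rho>0$, every polynomial-length insdel code of any of the three kinds with $\log|\Sigma|\le k^{1-\Omega(1)}$ has locality $\Omega(\log k/\log\log k)$.*

**Remark 2.7.** Item 3 improves the exponent $5+\epsilon$ that follows from [BBG+20], but we do not show that it is optimal. By Theorem 2.3, a lower bound of $\log^{1+\Omega(1)}k$ there would rule out binary constant-query Hamming LDCs of polynomial length. As far as we know, that problem is open. Also, our bounds are for constant error probability, while the compiler of [BBG+20] adds only a negligible error.

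### 2.1 Technical Ingredients

**Good Nodes.** An integer $v$ is *$\alpha$-good* under a finite set $S\subset\mathbb Z$ if every integer interval $I$ with $v$ as an endpoint satisfies $|I\cap S|\le\alpha|I|$. If $S$ is small, most integers are $\alpha$-good [EGS75, ABP18]. The decoder of [BGGZ18] exploits this by sampling around a node at every dyadic radius. We sample in the same way while closing in on a target whose position is unknown. If the target is good, then at every radius most samples are uncorrupted. A similar notion appears in [BBG+20].

**Meta-Nodes.** In [BGGZ18], a node with $\log n$ edges is split into small nodes that carry one edge each. These small nodes are encoded together as a *meta-node*, so the channel cannot cheaply damage one small node in every group. An address has the same shape: it has one bit per scale, and a search step needs only the bits near its own scale. We spread each address over a meta-node, using a code from which single bits can be read.

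**Beating Binary Search.** Outside a small set of positions, the channel moves symbols according to a Lipschitz function. Such a function is almost affine at most scales around most points. At those scales, one interpolation step gains $\Omega(\log\log n)$ bits of the target's position. False addresses can mislead this step, but each of them can do so at only two levels of the search. Hence a constant expected number of samples per step suffices.

**Local Expanders.** The graphs of [EGS75, BGGZ18] join each position to a few others at every distance scale. We show that, against a suitable deletion channel, every $Q$-query decoder can be simulated within distance $Q$ of one vertex in a random graph of this kind. The symbols in that ball must then carry $\Omega(k)$ bits of information.

## 3 Construction over a Large Alphabet

From now on $\alpha=1/64$, and *good* means $\alpha$-good. We first describe the effect of the channel.

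Suppose that a word $c$ of length $n$ is extended to all of $\mathbb Z$ by publicly known symbols. We extend a received word $w$ of length $n'$ by setting $w_u=c_u$ for $u\le0$ and $w_{n'+t}=c_{n+t}$ for $t\ge1$. Reading these extra symbols costs no queries.

**Lemma 3.1.** *If $\mathsf{ED}(w,c)\le\delta n$ with $\delta\le1$, there are a set $S\subset\mathbb Z$ and a continuous function $F:\mathbb R\to\mathbb R$, affine between consecutive integers, such that:*

1. *All slopes of $F$ lie in $[0.9,1.1]$, and they equal $1$ outside an interval of length $O(n)$. Moreover, $|F(u)-u|\le\delta n$ everywhere.*
2. *For every integer $u\notin S$, $F(u)$ is an integer and $w_u=c_{F(u)}$.*
3. *$|S|\le128\delta n$, and all but $128\delta n$ integers belong to $F(\mathbb Z\setminus S)$.*

*If $w=c$, we may take $S=\emptyset$ and $F(u)=u$.*

The proof is in Appendix B. For a finite set $R\supseteq S$, call an integer $p$ *$R$-good* if $p=F(u^*)$ for an integer $u^*$ that is good under $R$. By Lemmas 3.1 and B.1,

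$$\text{all but }128(\delta n+|R|)\text{ integers are }R\text{-good.}\tag{1}$$

### 3.1 Enc Algorithm

We set $c_p=(p,y_p)$, with a fixed payload in place of $y_p$ when $p\notin[n]$. Write $\ell(u)$ for the first component of $w_u$. Thus $\ell(u)=F(u)$ for $u\notin S$.

### 3.2 Get Algorithm

We start with a slow search, which both constructions use. Bit $t$ of an integer $z$ is $\lfloor z/2^t\rfloor\bmod2$. The search needs some way to request bits of $F(u)$. In this section it simply reads them from $\ell(u)$. All draws are uniform over the integers of the stated interval, and $T$ is an odd repetition parameter.

> $\mathsf{Halve}(a,r,p)$, where $r=2^s\ge1$. Return the median of $T$ independent proposals, each made as follows.
>
> 1. Draw $u\in[a-r,a+r]$.
> 2. Request bits $\max(0,s-2),\dots,s+2$ of $F(u)$. Let $f$ be the nonnegative integer with these bits and zeros elsewhere.
> 3. Propose $u+\Delta$, where $\Delta\in(-4r,4r]$ and $\Delta\equiv p-f\pmod{8r}$.
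>
> $\mathsf{Find}(a,2^s,p)$. For $r=2^s,2^{s-1},\dots,1$, set $a\leftarrow\mathsf{Halve}(a,r,p)$. Return $a$.

**Lemma 3.2.** *Let $p=F(u^*)$, where $u^*$ is good under $R\supseteq S$. Suppose that for $u\notin R$ each requested bit is correct with probability at least $0.99$. If $|a-u^*|\le r$, then $\mathsf{Halve}(a,r,p)$ is within $r/2$ of $u^*$ except with probability $e^{-T/8}$.*

*Consequently, if $|a-u^*|\le2^s$, then $\mathsf{Find}(a,2^s,p)=u^*$ except with probability $(s+1)e^{-T/8}$. This call depends on $p$ only modulo $2^{s+3}$. Neither procedure fails if $R=\emptyset$ and all bits are correct.*

**Proof.** The sampling window has $2r+1$ points and lies in $[u^*-2r,u^*+2r]$. That interval contains at most $2\alpha(2r+1)$ points of $R$. So, with probability at least $1-2\alpha-0.05>3/4$, we have $u\notin R$ and all bits are correct.

In that case $f\equiv F(u)-\xi\pmod{8r}$ for some $0\le\xi<r/4$. The slope bound gives $|(p-F(u))-(u^*-u)|\le0.2r$. Hence $|p-F(u)+\xi|<4r$, so $\Delta=p-F(u)+\xi$, and the proposal is within $0.45r$ of $u^*$. Hoeffding's inequality gives the bound for the median. After the round with $r=1$, the integer $a$ is within $1/2$ of $u^*$. ∎

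We now speed this search up. Let $L=\lceil\log n\rceil$, and let $b$ be a power of two with $L^{1/5}\le b<2L^{1/5}$. Let $K=\lceil\log_b n\rceil=O(L/\log L)$. Let $T$ be the least odd integer above $24\ln L$, and let $C_\eta$ be a large constant.

> $\mathsf{Get}^w(p)$. Set $a\leftarrow p$. Give up if the number of queries would exceed $C_\eta K$.
>
> For each level $t=K,\dots,1$, put $r=b^t$ and $r'=b^{t-1}$, and do the following.
>
> 1. Run up to $T$ independent *trials*.
>    - Draw $u_1\in[a-8r,a-6r]$ and $u_2\in[a+6r,a+8r]$. The trial fails unless $\ell(u_1)<p<\ell(u_2)$.
>    - Find where the line through $(u_1,\ell(u_1))$ and $(u_2,\ell(u_2))$ takes the value $p$. Let $a'$ be the nearest integer.
>    - Draw $u_3\in[a'-r',a'+r']$. The trial passes if $|\ell(u_3)-p|\le3r'$, and fails otherwise.
> 2. As soon as passes outnumber failures, set $a$ to the $a'$ of the last trial and go to the next level.
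> 3. If this never happens, update $a$ by $\mathsf{Halve}$ with radii $8r,4r,\dots,2r'$.
>
> Finally, set $a\leftarrow\mathsf{Find}(a,8,p)$ and output the payload of $w_a$.

The algorithm aims to maintain $|a-u^*|\le5b^t$ at the start of level $t$. Appendix C shows that this invariant rarely fails and that almost every level costs $O(1)$ queries in expectation.

## 4 Binary Construction

**The Barrier:** An address has $\log n$ bits, so reading a whole address at each step costs about $\log^2n$ queries. Storing its bits separately does not help. The channel could then destroy, in every address, the bits for a constant fraction of consecutive scales.

**Key Idea:** We give one address to each meta-node of $M$ consecutive symbols, where $\log M=\mathrm{poly}(\log\log n)$, and spread it over the meta-node with a Reed–Muller code. Reading one address bit requires finding a few symbols of that meta-node. This is a search of radius $O(M)$, for which the low-order address bits suffice. Those bits are few enough to be stored in every symbol.

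### 4.1 Enc Algorithm

In this section and Appendix D, $n_0$ is the number of bits of $y$ and $n$ is the number of intermediate symbols. Set

$$L=\lceil\log n_0\rceil+3,\qquad m=\lceil\log L\rceil,\qquad M=q^m,\qquad B=\log M+4+\log q,$$

where $q$ is a power of two with $3m<q\le6m$. Thus $B=O(m\log m)$.

Identify $\{0,\dots,M-1\}$ with $\mathbb F_q^m$, and fix distinct points $e_0,\dots,e_{L-1}\in\{0,1\}^m$. Meta-node $I\in\mathbb Z$ consists of the positions $IM,\dots,IM+M-1$. Let $P_I$ be the multilinear polynomial over $\mathbb F_q$ whose value at $e_t$ is bit $t$ of $IM$, and which vanishes on the rest of $\{0,1\}^m$. Each $p\in\mathbb Z$ gets the $B$-bit tag

$$\mathsf{tag}(p)=\big(p\bmod16M,\ P_{\lfloor p/M\rfloor}(p\bmod M)\big).$$

> $\mathsf{Enc}(y)$.
>
> 1. Pad $y$ and cut it into $n=\lceil n_0/B\rceil$ blocks $Y_1,\dots,Y_n$ of $B$ bits.
> 2. Let $c_p=(\mathsf{tag}(p),Y_p)$, where $Y_p=0^B$ for $p\notin[n]$.
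> 3. Output $\phi(c_1)\circ\dots\circ\phi(c_n)$, where $\phi$ is the constant-rate inner code of Lemma D.1.

### 4.2 Get Algorithm

Lemma D.1 turns the received bits into a word $w$ of $2B$-bit symbols that is close to $c$ in edit distance. Each symbol of $w$ costs $O(B)$ queries. We describe the algorithm in terms of $w$, and take $F$ and $S$ from Lemma 3.1. A request for bit $t$ of $F(u)$ is answered as follows.

> $\mathsf{Bit}(u,t)$. Let $z$ be the first component of the tag of $w_u$.
>
> 1. If $t<\log M+4$, return bit $t$ of $z$.
> 2. Otherwise draw $v\in\mathbb F_q^m$ uniformly. For each nonzero $\gamma\in\mathbb F_q$, put $x=e_t+\gamma v$ and run $\mathsf{Find}(u,2M,M\lfloor z/M\rfloor+x)$. Read the second tag component at the position returned.
> 3. Find a polynomial in $\gamma$ of degree at most $m$ that agrees with more than $2/3$ of these values. Return its value at $0$, or return $0$ if there is none.
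>
> $\mathsf{Get}^w$, for a bit of block $Y_p$. Run $\mathsf{Find}(p,2^{L-3},p)$, and output the desired bit from the payload at the position returned.

The searches in step 2 request only bits below $\log M+4$, so the recursion stops there. They use $T=O(\log m)$, chosen so that $(\log M+2)e^{-T/8}\le1/600$. The outer search uses $T=O(m)$, chosen so that $Le^{-T/8}\le1/L$.

Call a meta-node *red* if more than $M/600$ of its positions are not $S$-good. Let $R$ consist of $S$ and all $u\notin S$ for which $F(u)$ lies in a red meta-node.

**Lemma 4.1.** *We have $|R|=O(\delta n)$. For $u\notin R$ and $t<L$, $\mathsf{Bit}(u,t)$ returns bit $t$ of $F(u)$ with probability at least $0.99$. If $w=c$, it is always correct.*

**Proof.** By (1), only $O(\delta n)$ integers are not $S$-good. The red meta-nodes contain at most $600$ times that many positions. Since $F$ is injective, $|R|=O(\delta n)$.

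For $u\notin S$ we have $z=F(u)\bmod16M$, so step 1 is correct. Now let $u\notin R$ and $t\ge\log M+4$, and put $I=\lfloor F(u)/M\rfloor$. The desired bit is $P_I(e_t)$.

Fix $\gamma\ne0$. The point $x$ is uniform, so $p'=IM+x$ is $S$-good with probability at least $1-1/600$. In that case $p'=F(u^*)$ with $|u-u^*|\le M/0.9\le2M$. The third argument of $\mathsf{Find}$ is congruent to $p'$ modulo $16M$. Lemma 3.2, applied with the set $S$, shows that we read $P_I(x)$ except with probability $1/600$.

The expected fraction of wrong values is therefore at most $1/300$. By Markov's inequality, it is below $1/3$ with probability at least $0.99$. Then $\gamma\mapsto P_I(e_t+\gamma v)$ meets the requirement of step 3. No other polynomial does, because two candidates would agree on more than $(q-1)/3\ge m$ points. If $w=c$, every value read is correct. ∎

Appendix D completes the proof of Theorem 2.3.

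## 5 Lower Bound

**Proof of Theorem 2.5.** Let $L=\lceil\log N\rceil$.

*The channel.* We build a random binary tree of intervals with root $[N]$. An interval $J$ with $|J|\le2L/\delta$ is a leaf. Otherwise let $d=\lfloor\delta|J|/(4L)\rfloor$, and take the first and the last $\lfloor|J|/2\rfloor$ positions of $J$. In each of these halves, independently choose one of the $d+1$ subintervals of length $\lfloor|J|/2\rfloor-d$, uniformly at random. These two subintervals are the children of $J$. The channel deletes every position outside the leaves.

There are at most $L$ rounds of splitting, and each loses a fraction at most $(2d+1)/|J|\le\delta/L$. So at most $\delta N$ symbols are deleted. The intervals at depth $j$ have a common, nonrandom length $m_j$. Hence the received length is fixed, and each received position corresponds to a fixed root-to-leaf path and a fixed offset in its leaf. Only its *source position* in $[N]$ is random.

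*The graph.* Put $\Lambda=12L/\delta$ and $T=\lceil\Lambda\ln(2Q/\epsilon)\rceil$. For every $v\in\mathbb Z$, depth $j$ and step $t\in[Q]$, draw an infinite list of independent uniform integers from $[v-m_j,v+m_j]$. The directed graph $G$ joins $v$ to the first $T$ entries of each of its lists. Its outdegree is at most $D=(L+1)QT$. Let $\mathcal B$ be the set of vertices reachable from $1$ in at most $Q$ steps, so that $|\mathcal B|\le(D+1)^Q$.

*The simulation.* We run the decoder and sample the channel lazily, fixing the random choices along the path of each query. The decoder's view is independent of the choices not yet fixed, given those that are.

For query $t$, let $J$ be the deepest node that its path shares with an earlier query, and let $v\in J$ be the source position of that earlier query. For $t=1$, take the root and $v=1$. Let $\mu$ be the conditional distribution of the new source position. It is supported in $J\subseteq[v-|J|,v+|J|]$, and we claim that

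$$\mu(z)\le\frac{4L}{\delta|J|}\le\frac{\Lambda}{2|J|+1}\qquad\text{for all }z.$$

If $J$ is a leaf, the middle expression exceeds $1$. Otherwise, the next interval on the path has not yet been chosen. It shifts the source position by an independent uniform amount with $d+1\ge\delta|J|/(4L)$ possible values. This proves the claim.

Scan the list for $v$, the depth of $J$ and step $t$. Accept an entry $z$ with probability $\mu(z)(2|J|+1)/\Lambda$. The list is independent of all earlier steps. So each entry is accepted with probability $1/\Lambda$, and the first accepted entry has distribution $\mu$. Use it as the source position, answer the query with the codeword symbol there, and sample the remaining choices on the path conditioned on this position.

This simulation is exact. Except with probability $Q(1-1/\Lambda)^T\le\epsilon/2$, every scan ends within $T$ entries, and then all source positions lie in $\mathcal B$.

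*Counting information.* It follows that $x_i$ can be predicted with average success at least $1/2+\epsilon/2$ from $G$, the key and the symbols of $C(x)$ in $\mathcal B$. The graph and the key are independent of $x$. By Fano's inequality and the concavity of the binary entropy function $H$,

$$(D+1)^Q\log|\Sigma|\ \ge\ k\,\big(1-H(1/2+\epsilon/2)\big).$$

The same argument, applied to the whole codeword, gives $k/\log|\Sigma|=O(N)$. So the theorem is immediate if $Q>L$. If $Q\le L$, then $D=L^{O(1)}$, and taking logarithms finishes the proof. ∎

## A Expanded Discussion of Related Work

**Local Codes for Insdel Errors.** Addressed blocks with a greedy inner code go back to Schulman and Zuckerman [SZ99]. Keyed and computationally relaxed insdel codes with polylogarithmic overhead appear in [CLZ20, BB21, BB23]. Amortized decoders [BZ25, BZ26] share their cost among many consecutive message bits, whereas we decode a single bit. *Weak* relaxed insdel codes, which may always refuse on a corrupted word, can have constant locality [BBC+23].

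**Lower Bounds.** Gupta [Gup24] ruled out binary deletion LDCs of constant locality at any length. That result is incomparable with Theorem 2.5. Our channel is a variant of the multi-scale deletion processes of [BCG+21]. The final counting step follows [KT00], and our use of rejection sampling follows message compression in communication complexity [HJMR10].

**Sources of Other Tools.** Interpolation search is classical for random data [PIA78], while our data are adversarial. Lemma 3.1 is a discrete Calderón–Zygmund truncation. Lemma C.1 analyzes a Wald sequential test. Lemma C.3 is an elementary case of quantitative differentiation [Dor85, Jon90]. Steps 2 and 3 of $\mathsf{Bit}$ implement the standard line decoder for Reed–Muller codes [Yek12].

## B Additional Background: Good Nodes and Alignments

**Lemma B.1** ([EGS75, ABP18]). *At most $2|S|/\alpha=128|S|$ integers are not good under $S$.*

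**Proof.** Call an interval heavy if more than an $\alpha$ fraction of it lies in $S$. Select a heavy interval with the smallest left endpoint, and repeat among the intervals entirely to its right. The selected intervals are disjoint, so their total length is at most $|S|/\alpha$. They contain the left endpoint of every heavy interval. Right endpoints are handled symmetrically. ∎

**Proof of Lemma 3.1.** Fix an optimal alignment of $w$ with $c$, and extend it by matching the extra symbols. List its steps in order, indexed by $\mathbb Z$. Each step is an insertion, a deletion, or a match $(u,p)$ with $w_u=c_p$. Keep the matches that are good under the set of insertion and deletion steps. By Lemma B.1, all but $128\delta n$ steps are kept matches.

Let $(u,p)$ and $(u',p')$ be kept matches with $u<u'$ and with $e$ edits between them. Together with the steps between them, they form an interval of at most $u'-u+1+e\le2(u'-u)+e$ steps. Goodness gives $e\le\alpha(2(u'-u)+e)$, and therefore

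$$|(p'-p)-(u'-u)|\le e\le(u'-u)/10.$$

Set $F(u)=p$ on kept matches and interpolate linearly. Let $S$ be the set of received positions that are in no kept match. Items 2 and 3 and the slope bound follow. Every match has $|p-u|\le\delta n$.

Finally, $p-u$ is constant on the matches of extra symbols on either side. Each side has a kept such match within distance $128\delta n+1$ of the word. Beyond these two matches the slope is $1$. ∎

## C Analysis of the Large-Alphabet Decoder

Throughout, $p\in[n]$ is $S$-good and $p=F(u^*)$. Then $u^*\in[-n,2n]$. The *invariant* at level $t$ is $|a-u^*|\le5b^t$, where level $0$ means the final call to $\mathsf{Find}$. It holds at level $K$ by Lemma 3.1.

**Lemma C.1.** *Run independent, identically distributed trials until passes outnumber failures. Suppose each trial passes with probability $P$, and is a pass of a designated "false" kind with probability at most $\pi$. Then the process stops on a false pass with probability at most $2\pi$. If $P\ge3/4$, it uses at most $2$ trials in expectation, and it fails to stop within $T$ trials with probability at most $e^{-T/8}$.*

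**Proof.** Track the number of passes minus the number of failures. The process can stop only on a trial made when this counter is $0$.

If $P\ge1/2$, the counter returns from $0$ to $0$ with probability at most $1-P\le1/2$. If $P<1/2$, it returns with probability $(1-P)\cdot\frac{P}{1-P}<1/2$. So at most $2$ trials are made at $0$ in expectation, which gives the first claim.

For $P\ge3/4$, the expected stopping time is $1/(2P-1)\le2$. The tail bound is Hoeffding's inequality. ∎

Call a pass at level $t$ *false* if $|a'-u^*|>5r'$.

**Lemma C.2.** *There are numbers $\pi_t(p)$ with $\sum_{p,t}\pi_t(p)\le6|S|$ such that, under the invariant, a trial at level $t$ is a false pass with probability at most $\pi_t(p)$.*

**Proof.** Let $\lambda(u)=|\ell(u)-F(u)|$, which vanishes outside $S$. Under the invariant, $u_1$ and $u_2$, and hence $a'$, lie within $13r$ of $u^*$. In a false pass we therefore have $4r'<|u_3-u^*|\le14r$. This gives $3.6r'<|F(u_3)-p|\le15.4r$, so $u_3$ belongs to

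$$X_t(p)=\{u:\ |\ell(u)-p|\le3b^{t-1},\ \ b^{t-1}/2<\lambda(u)\le17b^t\}.$$

Take $\pi_t(p)=|X_t(p)|/(2b^{t-1}+1)$. Since $b\ge34$, each $u\in S$ meets the condition on $\lambda(u)$ for at most two values of $t$. For each of them, it meets the condition on $\ell(u)$ for at most $6b^{t-1}+1$ values of $p$. So each $u\in S$ contributes at most $6$ to the sum. ∎

Call level $t$ *straight at $u$* if some affine function is within $b^{t-1}/5$ of $F$ throughout $[u-13b^t,u+13b^t]$.

**Lemma C.3.** *There are $O(n(b^4+K/b))$ pairs of integers $u\in[-n,2n]$ and $t\in[K]$ such that level $t$ is not straight at $u$.*

**Proof.** Let $F_t$ be the linear interpolation of $F$ at the multiples of $b^t$. Put $g=F'-1$ and $g_t=F_t'-1$. Then $g_t$ is the orthogonal projection of $g$ onto the functions that are constant between consecutive multiples of $b^t$. These spaces are nested, so

$$\sum_{t\ge1}\|g_{t-1}-g_{t+1}\|_2^2=\sum_{t\ge1}\big(\|g_{t-1}\|_2^2-\|g_{t+1}\|_2^2\big)\le2\|g\|_2^2=O(n).$$

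Let $J$ be an interval between consecutive multiples of $b^{t+1}$. Call it *bent* if $\int_J(g_{t-1}-g_{t+1})^2>|J|/(100b^4)$. The total length of bent intervals, over all $t$, is $O(b^4n)$.

Suppose $J$ is not bent. The functions $F_{t-1}$ and $F_{t+1}$ agree at its endpoints. By Cauchy–Schwarz, throughout $J$ we have

$$|F_{t-1}-F_{t+1}|\le\int_J|g_{t-1}-g_{t+1}|\le\frac{|J|}{10b^2}=\frac{b^{t-1}}{10}.$$

The slope bound gives $|F-F_{t-1}|\le b^{t-1}/10$, and $F_{t+1}$ is affine on $J$. So level $t$ is straight at every $u\in J$ whose distance from the endpoints is at least $13b^t$.

At level $t$, the number of $u\in[-n,2n]$ within $13b^t$ of an endpoint is $O(\min\{n,\ n/b+b^t\})$. Since $b^{K-1}<n$, these numbers sum to $O(nK/b+n)$. ∎

**Lemma C.4.** *If the invariant holds at level $t$ and this level is straight at $u^*$, then a trial passes with probability at least $3/4$.*

**Proof.** We have $u_1\in[u^*-13r,u^*-r]$, so goodness gives $\Pr[u_1\in S]\le\alpha(13r+1)/(2r+1)\le7\alpha$. The same bound holds for $u_2$.

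Suppose neither lies in $S$. Then $\ell(u_1)<p<\ell(u_2)$, and the line is a secant of $F$ with slope at least $0.9$. On $[u_1,u_2]$, both the secant and $F$ are within $r'/5$ of the same affine function. So the secant's value at $u^*$ is within $2r'/5$ of $p$. Hence $|a'-u^*|\le4r'/9+1/2\le r'$.

As in Lemma 3.2, $u_3\notin S$ except with probability $2\alpha$. In that case $|\ell(u_3)-p|\le2.2r'$ and the trial passes. The total failure probability is at most $16\alpha=1/4$. ∎

**Proof of Theorem 2.4.** If $w=c$, the first trial of every level passes with $a'=p$. The output is correct and the query limit is not reached.

For general $w$, first ignore the query limit and let $p$ be uniform. The output can be wrong in only three ways.

- The index $p$ is not $S$-good. By (1), this has probability $O(\delta)$.
- The invariant is first broken by a false pass. By Lemmas C.1 and C.2, this has probability at most $12|S|/n=O(\delta)$.
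- A call to $\mathsf{Halve}$ fails although its hypothesis holds. There are $O(L)$ calls, and each fails with probability at most $L^{-3}$.

Next count the queries made, for $S$-good $p$, in levels that start with the invariant true. Every level costs $O(T\log b)=O(\log^2L)$ queries. By Lemmas C.1 and C.4, a straight level costs only $6+O(e^{-T/8}\log^2L)=O(1)$ in expectation. Distinct $p$ have distinct $u^*$, so Lemma C.3 bounds the expected total by

$$O(K)+O\big((b^4+K/b)\log^2L\big)=O(K)+O(L^{4/5}\log^2L)=O(K).$$

By Markov's inequality, for large $C_\eta$ the query limit adds at most $\eta/2$ to the failure probability. Choosing $\delta$ small makes the other terms total at most $\eta/2$. ∎

## D Analysis of the Binary Decoder

**Lemma D.1.** *Let $h\ge4$ be an even constant, let $B$ be sufficiently large, and let $W=8B$. There is a map $\phi:\{0,1\}^{2B}\to\{0,1\}^{hW}$, computable in time $2^{O(B)}$, with the following property. A binary word $v$ and a random offset $\theta$ determine a word $w$ over $\{0,1\}^{2B}$ whose length is known and whose symbols cost $W$ queries to $v$ each. Write $\phi(c)=\phi(c_1)\circ\dots\circ\phi(c_n)$.*

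1. *If $v=\phi(c)$, then $w=c$.*
2. *If $\mathsf{ED}(v,\phi(c))\le\delta_0nhW$, then $\mathbb E_\theta\,\mathsf{ED}(w,c)=O(n/h+h\delta_0n+1)$, with an absolute constant.*

**Proof.** We choose the codewords greedily, so that length-$W$ substrings of distinct codewords have edit distance greater than $W/25$. With $j=\lfloor W/50\rfloor$, the number of length-$W$ strings within that distance of a given one is at most $\binom Wj^22^j<2^{W/3}$. A random new codeword thus conflicts with an earlier one with probability at most $(hW)^2\,2^{W/4}\,2^{W/3}\,2^{-W}<1$. So the greedy choice succeeds.

Decode a window of $W$ bits to the symbol whose codeword has a length-$W$ substring within distance $W/50$ of the window. There is at most one such symbol. If there is none, use a default.

Draw $\theta\in\{0,\dots,hW/2-1\}$ uniformly. Let $n'=\lfloor|v|/(hW)\rfloor$ and $x_u=(u-1)hW+\theta$. For $u\in[n']$, let $w_u$ be the decoding of bits $x_u+1,\dots,x_u+W$ of $v$. If $v=\phi(c)$, each window lies inside its own block, which proves item 1.

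For item 2, fix an optimal alignment. Let $\psi(x)$ be the number of source bits consumed when bit $x$ of $v$ has just been produced, with $\psi(0)=0$. For $u<n'$, let $e_u$ count the edits after bit $x_u$, up to and including the production of bit $x_{u+1}$. Call $u<n'$ *clean* if

$$e_u\le W/100\qquad\text{and}\qquad\psi(x_u)\bmod hW\in[W,(h-2)W].$$

For clean $u$, put $p_u=\lfloor\psi(x_u)/(hW)\rfloor+1$. The window is within distance $2e_u\le W/50$ of the $W$ source bits that follow position $\psi(x_u)$. Those bits lie in block $p_u$, so $w_u=c_{p_u}$. Moreover, $\psi(x_{u+1})\ge\psi(x_u)+hW-e_u\ge p_uhW$. Hence $p_u$ is strictly increasing over clean indices, and these indices give a common subsequence of $w$ and $c$.

At most $100h\delta_0n$ indices violate the first condition. For the second condition, at most $3W(n+1)+\delta_0nhW$ positions $x$ have $\psi(x)$ in a forbidden residue class, since $\psi$ repeats a value only at an inserted bit. Each $x$ equals some $x_u$ with probability at most $2/(hW)$. So in expectation at most $6(n+1)/h+2\delta_0n$ indices violate it. Together with $|n'-n|\le\delta_0n+1$, this proves item 2. ∎

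**Proof of Theorem 2.3.** The length is $nhW=O(n_0)$, and $2^{O(B)}=n_0^{o(1)}$. On an uncorrupted word, Lemmas D.1, 4.1 and 3.2 show that the output is always correct.

Suppose that $\mathsf{ED}(w,c)\le\delta n$. Lemma 4.1 supplies the bits required by Lemma 3.2, and the initial radius $2^{L-3}$ is at least $\delta n$. So for every $R$-good $p$, the outer search finds $c_p$ except with probability $1/L$. By (1) and Lemma 4.1, all but $O(\delta n)$ indices are $R$-good.

Choose $\delta$ so that the failure probability for a uniform block is at most $\eta/4$. For a uniform bit of $y$ it is then at most $\eta/2$. Next choose $h$ large and $\delta_0$ small, so that Lemma D.1 gives $\mathbb E\,\mathsf{ED}(w,c)\le\eta\delta n/2$. By Markov's inequality, our supposition fails with probability at most $\eta/2$. The scheme therefore tolerates error rate $\delta_0$ with failure probability at most $\eta$.

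The outer search requests $O(Lm)$ bits. Each request runs $O(m)$ inner searches. Each inner search reads $O(\log M\cdot\log m)=O(m\log^2m)$ symbols, and each symbol costs $O(m\log m)$ queries. The total is

$$O(Lm^4\log^3m)=O\big(\log n_0\,(\log\log n_0)^5\big).\qquad∎$$

## E From Access Schemes to Local Codes

We use the following published Hamming codes. Each tolerates a constant error rate, for every fixed $\epsilon>0$.

- Binary strong relaxed LDCs of length $O(k^{1+\epsilon})$ and constant locality [BGH+06].
- LDCs of polynomial length and constant locality with $O(k^\epsilon)$-bit symbols, obtained from private information retrieval with logarithmic query length [BIK05].
- Binary LDCs of polynomial length and locality $O(\log^{1+\epsilon}k)$, obtained from concatenated Reed–Muller codes [Yek12].

Any decoder of Definition 2.1 without a key can be *amplified*. Repeat it $O(\log(1/\beta))$ times, and output a bit only if more than half of the runs return it, and $\bot$ otherwise. This replaces each $2/3$ in the definition by $1-\beta$.

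**Proof of Corollary 2.6.** Let $C$ be a Hamming code that tolerates error rate $\tau$, with its decoder amplified to error $\beta$. Encode $x$ as $\mathsf{Enc}(C(x))$, using an access scheme with $\eta=\beta\tau$. Answer each new query of the Hamming decoder by an independent run of $\mathsf{Get}$, and remember the answer.

This is the same as running the decoder on the random word $\tilde y$ with $\tilde y_p=\mathsf{Get}^w(p)$ for all $p$. By Markov's inequality, $\tilde y$ has relative distance at most $\tau$ from $C(x)$, except with probability $\beta$. For an LDC, $\beta=1/10$ suffices. Theorems 2.4 and 2.3 then give items 2 and 3, respectively.

*Relaxed codes.* Take $\beta=\rho/1000$. The compiled decoder is always correct on codewords. On close words it outputs a wrong bit with probability at most $2\beta$. Its probability of outputting $x_i$, averaged over $i$, is at least $\rho(1-\beta)^2\ge\rho/2$. So this probability is at least $\rho/4$ for at least $\rho k/4$ indices.

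Repeat the compiled decoder $\lceil8/\rho\rceil$ times and output the first answer other than $\bot$, if there is one. A wrong bit now has probability at most $0.02$. For the indices above, the answer is correct with probability at least $1-e^{-2}-0.02>2/3$. This is a strong relaxed LDC with parameter $\rho/4$.

*Shared-key codes.* As in [Lip94, OPS07], let the key consist of a uniform permutation $\pi$ of $[k]$ and a uniform pad $z\in\{0,1\}^k$. Send $\mathsf{Enc}(y)$, where $y_{\pi(i)}=x_i\oplus z_i$. For fixed $x$, the word $y$ is independent of $\pi$. So $\pi(i)$ is uniform and independent of $y$ and the received word. Hence $\mathsf{Get}^w(\pi(i))\oplus z_i=x_i$ with probability at least $1-\eta$.

In the large-alphabet case, we pack $\lceil\log k\rceil$ bits into each payload. This keeps the rate constant and at most doubles $\eta$. Item 1 follows.

*The converse.* LDCs and shared-key LDCs satisfy the hypothesis of Theorem 2.5 directly. For a strong relaxed LDC, amplify to $\beta=\rho/4$ and replace $\bot$ by a fair coin. The average success probability is then at least $\frac12+\frac12\big(\frac{3\rho}4-\frac\rho4\big)=\frac12+\frac\rho4$, so Theorem 2.5 applies here as well. ∎
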